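\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\widehat{f}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Low-Lying Zeros of Mordell Curves]{Low-Lying Zeros of Mordell Curves Beyond Complete Sums: Orthogonal Symmetry and the Real Period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume GRH for the Hecke $L$-functions of $\Q(\sqrt{-3})$. We prove the Katz--Sarnak predictions for the $1$- and $2$-level densities of the cubic and sextic twist families $y^2=x^3+At^j$, for total support less than $\frac23$. In particular the average analytic rank is at most $2$. Complete sums over $t$ only reach support $\frac12$, and we show that a new phenomenon begins there. For $y^2=x^3+t$ the $1$-level density acquires a secondary term, an explicit multiple of the mean real period of the curves. This term is absent for $y^2=x^3+t^5$, although the two families have the same local statistics at every prime $p>3$.
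\end{abstract}

\maketitle

\section{Introduction}

\subsection{Densities and Complete Sums}

Katz and Sarnak \cite{KS} predict that the zeros near the central point in a family of elliptic curves are modeled by orthogonal matrices. Miller \cite{Mi1} verified this for one-parameter families $E_t$ and test functions of small support. He also found that a family of rank $r$ over $\Q(t)$ contributes exactly the term expected from $r$ central zeros, and he asked whether lower order terms could tell families apart.

His method cuts the range of $t$ into complete residue systems modulo $p$. It therefore sees only the distribution of the local factors. The lower order terms later found by Young \cite{Y2} and Miller \cite{Mi2} are of this local kind. To learn anything else about a family with $t$ of size $X$, one must handle primes larger than $X$.

This has been done for very few one-parameter families over $\Q$. Heath-Brown \cite{HB2} reached support $1$ for quadratic twists. David, Devin, Fazzari and Waxman \cite{DDFW} recently reached $\frac35$ for the quartic twists $y^2=x^3-tx$, which bounds their average analytic rank by $\frac{13}{6}$. Both results assume GRH, and in both cases primes up to $X$ correspond to support $\frac12$. See Young \cite{Y1} for two-parameter families, and David--G\"ulo\u{g}lu \cite{DG} for cubic characters over $\Q(\sqrt{-3})$.

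We treat the remaining twist families, those with $j$-invariant $0$:
\begin{equation}\label{family}
E_t:\ y^2=x^3+At^j,\qquad A\in\Z\setminus\{0\},\quad j\in\{1,2,4,5\}.
\end{equation}
They include Miller's first example of a family of constant sign.

\subsection{Results}

Write the zeros of the normalized $L$-function of $E_t$ as $\frac12+i\gamma$. For an even Schwartz function $f$ with $\hf$ compactly supported, put
\[
Z_t(f)=\sum_\gamma f\Big(\gamma\,\frac{\log X^2}{2\pi}\Big).
\]
Fix $w\ge0$ in $C_c^\infty(0,\infty)$ with $\int w=1$, and let $\av{\cdot}$ be the mean over the family with weight $w(t/X)$. The $1$- and $2$-level densities are
\begin{align}
D_1(f)&=\av{Z_t(f)},\nonumber\\
D_2(f_1,f_2)&=\av{Z_t(f_1)Z_t(f_2)}-2D_1(f_1f_2)+\nu f_1(0)f_2(0),\label{d2def}
\end{align}
where $\nu$ is the weighted proportion of curves of odd sign. The last two terms remove the pairs of zeros with equal or opposite indices; see \cite[\S4.2]{Mi1}.

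Our first result is Theorem \ref{thmdensity}.

\medskip
\noindent\textbf{Mordell Density Theorem.} \emph{Assume GRH. Let $t$ run over the square-free integers in an arithmetic progression. The $1$- and $2$-level densities of \eqref{family} agree with the orthogonal predictions when the total support is less than $\frac23$. The average analytic rank is at most $2$.}
\medskip

The second result, Theorem \ref{thmperiod}, identifies what complete sums miss. Let $D_1^{\rm loc}(f)$ be obtained from the averaged Explicit Formula by replacing the family mean of each coefficient at a power of $p$ by its mean over $t\in\Z_p$. Thus $D_1^{\rm loc}$ contains all the local lower order terms.

\medskip
\noindent\textbf{Real Period Theorem.} \emph{Assume GRH. Let $t$ run over all positive integers, and let $\hf$ be supported in $(-\frac59,\frac59)$. For the curves $y^2=x^3+t$, with real periods $\Omega_t=\int_{E_t(\mathbb R)}\frac{dx}{2|y|}$,
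\[
D_1(f)=D_1^{\rm loc}(f)+\frac{\av{\Omega_t}\log X}{8\zeta(2)}\int_{1/2}^\infty(2u-1)\hf(u)\,du+O(X^{-1/6}).
\]
Here $\av{\Omega_t}\asymp X^{-1/6}$. For the curves $y^2=x^3+t^5$ we have instead $D_1(f)=D_1^{\rm loc}(f)+O(X^{-1/6})$.}
\medskip

The closest analogue we know is the secondary term found by Cho, Fiorilli, Lee and S\"odergren \cite{CFLS} for cubic fields. That term is inherited from the counting function of the family. Here the family is counted by integers, and the new term is invisible until the support passes $\frac12$.

Poisson summation in $t$ leads to cubic Gauss sums at primes, twisted by Hecke characters. Bilinear methods bound such sums by $P^{5/6+\eps}$ \cite{HBP,HB1}, and the exponent $\frac56$ corresponds to support $\frac35$. For the trivial twist this exponent is correct. That is Patterson's bias \cite{P2}, proved by Dunn and Radziwi\l\l\ \cite{DR} under GRH and announced unconditionally in \cite{Op}. We need to separate the bias from an error $P^{3/4+\eps}$, uniformly in the twist.

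To do so we use no bilinear forms. Patterson showed that the Gauss sum of modulus $n$ is a residue of one of Kubota's Dirichlet series. Applying the approximate functional equation to the residue writes it as a combination of about $\sqrt{Nn}$ cubic characters of $n$, and GRH applies to each character. Formulas of this type were used by Eckhardt--Patterson \cite{EP} and Br\"oker--Hoffstein \cite{BH} to compute theta coefficients numerically.

We fall short of support greater than $1$, which is what the $1$-level density needs in order to separate $SO(\text{even})$ from $SO(\text{odd})$. Our method also does not apply to families with non-constant $j$-invariant.

\subsection{Structure of the Paper}

Section \ref{secprelim} reduces sums over $t$ to Gauss sums, and Section \ref{secgauss} estimates sums of Gauss sums. The two theorems are proved in Sections \ref{secdens} and \ref{secperiod}, and examples follow. The Appendix evaluates a constant needed for the second theorem.

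\section{Elliptic Curve Preliminaries}\label{secprelim}

\subsection{Definitions}

Let $K=\Q(\omega)$ with $\omega=e(1/3)$, where $e(x)=e^{2\pi ix}$. Let $N$ be the norm and $\lambda=\sqrt{-3}$. An element of $\Z[\omega]$ is \emph{primary} if it is $1$ mod $3$. Every ideal prime to $3$ has a unique primary generator. The letters $n,c,k,\pi$ denote primary elements, with $\pi$ prime.

By a \emph{Hecke character} we mean a function $\xi(n)=\chi(n)(n/|n|)^\ell$ of primary $n$, where $\chi$ is a character to some modulus, extended by zero. We write $Q$ for the norm of the modulus. Only $|\ell|\le2$ will occur. We call $\xi$ \emph{principal} if its values are $0$ and $1$; its \emph{order} refers to its non-zero values.

For a non-zero integer $m$, the sextic residue symbol $n\mapsto(m/n)_6$, set to zero unless $(n,6m)=1$, is a Hecke character with $\ell=0$ and $Q\ll m^2$. Put
\[
\chi_n(m)=\ol{(m/n)_6},\qquad \psi_D(n)=\chi_n(4D)\,\frac{n}{|n|},\qquad \Psi_t=\psi_{At^j}.
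\]
The normalized $L$-function of $y^2=x^3+D$ is that of the primitive character inducing $\psi_D$ \cite[Chapter 18]{IR}. We have $\psi_D(\bar n)=\ol{\psi_D(n)}$, and $\psi_D(-p)=-1$ for inert primes $p\nmid 6D$. At $p>3$ the reduction is good if $6\mid v_p(D)$, and otherwise it is additive with conductor exponent $2$.

Except in Section \ref{secperiod}, our family $\F$ consists of the square-free $t\equiv t_0\pmod q$. We assume this set has positive density. Implied constants may depend on $A$, $q$, $w$, $\eps$ and the test functions.

\subsection{Assumptions}

Throughout, GRH means the Riemann Hypothesis for the Hecke $L$-functions of $K$. We use two standard consequences \cite[\S5.7]{IK}. First,
\begin{equation}\label{grh1}
\sum_{N\pi\le x}\xi(\pi)\log N\pi=\mathbf 1_{\xi\text{ principal}}\cdot x+O\big(x^{1/2}\log^2(2xQ)\big).
\end{equation}
Second, for non-principal $\xi$,
\begin{equation}\label{grh2}
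\sum_{Nn\le x}\mu^2(n)\xi(n)\ll x^{1/2}(xQ)^\eps .
\end{equation}

\subsection{Explicit Formula}

Write $-\frac{L'}{L}(s,E_t)=\sum\Lambda_t(p^a)p^{-as}$, and let $C(t)$ be the conductor. Then \cite[Theorem 5.12]{IK}
\begin{equation}\label{explicit}
Z_t(f)=\hf(0)\frac{\log C(t)}{2\log X}+\Gamma_X(f)-\frac1{\log X}\sum_{p}\sum_{a\ge1}\frac{\Lambda_t(p^a)}{p^{a/2}}\hf\Big(\frac{a\log p}{2\log X}\Big),
\end{equation}
where $\Gamma_X(f)\ll1/\log X$ is independent of $t$. Let $\sum'$ denote a sum over split primes $\pi\nmid6Aq$, and put
\[
S_t(f)=\frac1{\log X}\sideset{}{'}\sum_\pi\frac{\Psi_t(\pi)\log N\pi}{\sqrt{N\pi}}\hf\Big(\frac{\log N\pi}{2\log X}\Big),\qquad \eta_X=\frac{\log\log X}{\log X}.
\]

\begin{lem}\label{lemexplicit}
For square-free $t\asymp X$,
\[
Z_t(f)=\hf(0)+\tfrac12f(0)-S_t(f)+O(\eta_X).
\]
\end{lem}

\begin{proof}
We have $\log C(t)=2\log X+O(1)$. The terms with $a\ge3$ or $p\mid6Aq$ contribute $O(1/\log X)$. The other terms with $a=1$ give $-S_t(f)$.

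The squares of inert primes give
\[
\frac1{\log X}\sum_{\substack{p\equiv2\,(3)\\ p\nmid6Aqt}}\frac{2\log p}{p}\hf\Big(\frac{\log p}{\log X}\Big)=\tfrac12f(0)+O(\eta_X),
\]
since $\sum_{p\mid t}\frac{\log p}p\ll\log\log X$.

Finally, for any fixed smooth compactly supported $\phi$,
\begin{equation}\label{squares}
\sideset{}{'}\sum_\pi\frac{\Psi_t(\pi)^2\log N\pi}{N\pi}\,\phi\Big(\frac{\log N\pi}{2\log X}\Big)\ll\log\log X.
\end{equation}
Indeed, bound the terms with $N\pi\le\log^6X$ trivially, and apply \eqref{grh1} to the non-principal character $\Psi_t^2$ for the rest. This handles the squares of split primes.
\end{proof}

\subsection{Sums over $t$}

Define the normalized cubic Gauss sums
\[
g(r,c)=\frac1{|c|}\sum_{x\bmod c}(x/c)_3\,e\big(\operatorname{Tr}(rx/c)\big),\qquad g(c)=g(1,c).
\]
We use the following classical facts \cite{HBP}; see also \cite[\S2]{DG}. We have $\ol{g(c)}=g(\bar c)$ and $g(c)^3=\mu(c)c/|c|$. Further,
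\begin{equation}\label{gaussmult}
\begin{aligned}
g(rs,c)&=\ol{(s/c)_3}\,g(r,c)&&\text{if }(s,c)=1,\\
g(r,cc')&=g(r,c)\,g(rc,c')&&\text{if }(c,c')=1.
\end{aligned}
\end{equation}
If $\pi\nmid r$ and $a\ge1$, then $g(r\pi,\pi^a)=0$ unless $a=2$, and $|g(r\pi,\pi^2)|=\sqrt{N\pi}$.

Suppose $Nn$ is square-free. Then $\chi_n^j$ is a primitive Dirichlet character modulo $Nn$, with the usual Gauss sum $\tau(\chi_n^j)$. Let $\epsilon_n=1$ if $Nn\equiv1\pmod4$, and $\epsilon_n=i$ otherwise.

\begin{lem}\label{lemgauss}
If $Nn$ is square-free, then
\[
\frac{\tau(\chi_n^j)}{|n|}=
\begin{cases}
\mu(n)\,\epsilon_n\,\ol{(4/n)_3}\;g(n)\,\bar n/|n|,& j=1,\\
\ol{g(n)},& j=2,\\
g(n),& j=4,\\
\mu(n)\,\epsilon_n\,(4/n)_3\;\ol{g(n)}\,n/|n|,& j=5.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $\alpha=(\cdot/n)_3=\chi_n^4$, and let $\beta=\chi_n^3$ be the Jacobi symbol modulo $Nn$. Thus $\chi_n=\alpha\beta$.

The rational integers modulo $Nn$ represent $\Z[\omega]/n$, and for them $\operatorname{Tr}(x/n)=x(n+\bar n)/Nn$. Cubic reciprocity shows that $(\bar n/n)_3$ is real, hence equal to $1$. So $\tau(\alpha)=|n|g(n)$, which settles $j=2,4$.

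The quotient $\tau(\alpha\beta)/(\tau(\alpha)\tau(\beta))$ is multiplicative in $n$. At a prime $\pi$, the duplication formula
\[
\tau(\alpha)\tau(\alpha\beta)=\bar\alpha(4)\tau(\alpha^2)\tau(\beta)
\]
shows that it equals $\bar\alpha(4)\ol{g(\pi)}^{\,3}/|\pi|=-\bar\alpha(4)\bar\pi/N\pi$. Since $\tau(\beta)=\epsilon_n|n|$, this settles $j=1$. For $j=5$ replace $\alpha$ by $\bar\alpha$.
\end{proof}

If also $n\ne1$ and $(n,q)=1$, Poisson summation gives
\begin{equation}\label{poisson}
\sum_{u\equiv u_0\,(q)}\chi_n^j(u)\,w\Big(\frac uU\Big)=\frac{U\chi_n^j(q)\tau(\chi_n^j)}{q\,Nn}\sum_{m\ne0}\ol{\chi_n^j}(m)\,e\Big(\frac{mu_0(Nn)^{-1}}q\Big)\widehat w\Big(\frac{mU}{q\,Nn}\Big).
\end{equation}
Here $(Nn)^{-1}$ is the inverse modulo $q$, and $\widehat w(y)=\int w(x)e(-xy)\,dx$.

\section{Sums of Cubic Gauss Sums}\label{secgauss}

\subsection{Kubota's Series}

For non-zero $r\in\Z[\omega]$ let
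\begin{gather*}
G(r,z)=\sum_c\frac{g(r,c)}{(Nc)^z},\qquad \gamma(z)=(2\pi)^{-2z}\Gamma(z-\tfrac16)\Gamma(z+\tfrac16),\\
F(r,z)=\gamma(z)\,(1-3^{1/2-3z})\,\zeta_K(3z-\tfrac12)\,G(r,z).
\end{gather*}
Put
\[
c_*=\frac{(2\pi)^{2/3}}{3\Gamma(2/3)},\qquad \delta=\frac{\pi}{4\sqrt3\,\zeta_K(2)}.
\]
The number of square-free primary $n$ with $Nn\le x$ is asymptotic to $\delta x$.

We quote the following from Patterson \cite{P1}; see also \cite{HBP,HB1,BB}. The variable $s$ of \cite{P1,HBP,HB1} is our $z+\frac12$.

\begin{thm}[Kubota, Patterson]\label{thmkubota}
The function $F(r,z)$ is holomorphic apart from at most simple poles at $z=\frac16$ and $z=\frac56$. Away from these it is bounded in vertical strips. For primary $n$,
\begin{equation}\label{fe}
F(n,z)=(Nn)^{1/2-z}\,\gamma(1-z)\,\zeta_K(\tfrac52-3z)\sum_\theta R_{\theta,n}(z)\,G(\theta n,1-z).
\end{equation}
Here $\theta$ runs over $\omega^a\lambda^b$ with $0\le a,b\le2$. Each $R_{\theta,n}$ is a Laurent polynomial in $3^{-z}$, which depends on $n$ only modulo a fixed power $q_0\ge9$ of $3$.

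For square-free primary $n$,
\begin{equation}\label{res1}
\operatorname*{Res}_{z=5/6}G(n,z)=c_*\delta\,\ol{g(n)}\,(Nn)^{-1/6}.
\end{equation}
For a positive integer $r$ which is cube-free in $\Z$,
\begin{equation}\label{res2}
\operatorname*{Res}_{z=5/6}G(r,z)=\begin{cases}c_*\delta\,r^{-1/3}&\text{if $r$ is square-free in $\Z$},\\0&\text{otherwise}.\end{cases}
\end{equation}
\end{thm}

Both residue formulas are special cases of Patterson's evaluation of the coefficients of the cubic theta function \cite[Theorem 8.1]{P1}.

\subsection{A Short Expansion for $g(n)$}

Let $\rho$ run over the characters of the group of primary residues modulo $q_0$. This is a $3$-group.

\begin{prop}\label{propshort}
There are smooth functions $V_{\rho,c}$ and constants $v_{\rho,c}$, depending on $c$ only modulo $9$, such that for every square-free primary $n$,
\begin{equation}\label{short}
g(n)=(Nn)^{-1/4}\sum_\rho\rho(n)\sum_c\ol{g(n,c)}\;V_{\rho,c}\Big(\frac{Nc}{\sqrt{Nn}}\Big).
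\end{equation}
For $x>0$ and $0\le a\le3$,
\begin{equation}\label{vbounds}
V_{\rho,c}(x)=v_{\rho,c}\,x^{-1/6}+O(1),\qquad x^aV_{\rho,c}^{(a)}(x)\ll x^{-1/6}(1+x)^{-3}.
\end{equation}
\end{prop}

\begin{proof}
Let $H(z)=(z-\frac12)(z-\frac16)e^{z^2}$. The only possible pole of $F(n,z)H(z)$ is at $\frac56$. By \eqref{res1} there is an absolute constant $\kappa\ne0$ with
\[
\kappa\,\ol{g(n)}=\frac1{2\pi i}\Big(\int_{(2)}-\int_{(-1)}\Big)F(n,z)H(z)(Nn)^{z/2-1/4}\,dz.
\]
In the second integral use \eqref{fe} and replace $z$ by $1-z$. The right side becomes
\[
\sum_\theta\frac1{2\pi i}\int_{(2)}\gamma(z)\,\zeta_K(3z-\tfrac12)\,H_{\theta,n}(z)\,G(\theta n,z)\,(Nn)^{z/2-1/4}\,dz,
\]
where
\[
H_{\theta,n}(z)=\mathbf 1_{\theta=1}(1-3^{1/2-3z})H(z)-R_{\theta,n}(1-z)H(1-z).
\]
Expanding the absolutely convergent series and using \eqref{gaussmult}, we get
\begin{equation}\label{preshort}
\kappa\,\ol{g(n)}=(Nn)^{-1/4}\sum_c g(n,c)\sum_\theta\ol{(\theta/c)_3}\;Y_{\theta,n}\Big(\frac{Nc}{\sqrt{Nn}}\Big),
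\end{equation}
with
\[
Y_{\theta,n}(x)=\frac1{2\pi i}\int_{(2)}\gamma(z)\,\zeta_K(3z-\tfrac12)\,H_{\theta,n}(z)\,x^{-z}\,dz.
\]

The function $H_{\theta,n}$ is entire and decays rapidly in vertical strips. It vanishes at $\frac12$, which cancels the pole of the zeta function. So the only possible pole of the integrand in $\re z\ge0$ is a simple one at $\frac16$. Moving the contour to $\re z=0$, or to the right when $x\ge1$, proves \eqref{vbounds} for $Y_{\theta,n}$.

Now $Y_{\theta,n}$ depends on $n$ only modulo $q_0$, and $(\theta/c)_3$ depends on $c$ only modulo $9$. Expand the dependence on $n$ in the characters $\rho$, and take the complex conjugate of \eqref{preshort}.
\end{proof}

\subsection{Separating the Bias}

\begin{defi}
Let $a(n)$ be supported on square-free primary $n$ with $P\le Nn\le4P$. We call it \emph{admissible} if $a(n)\ll P^\eps$ and
\begin{equation}\label{adm}
\sum_n a(kn)\,\xi(n)\,(Nn)^{iy}\ll(P/Nk)^{1/2}(PQ)^\eps(1+|y|)
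\end{equation}
for all primary $k$, all real $y$ and all non-principal $\xi$.
\end{defi}

We need three kinds of admissible sequences.
\begin{enumerate}
\item[(I)] $a(\pi)=\phi(N\pi)\log N\pi$ on the split primes $\pi\nmid6Aq$ with $P\le N\pi<2P$, where $\phi(x),\,x\phi'(x)\ll1$.
\item[(II)] $a(n)=\sum a_1(\pi_1)a_2(\pi_2)$, summed over $\pi_1\pi_2=n$ with $N\pi_1\ne N\pi_2$. Here $a_i$ is of type (I) at scale $P_i$, and $P=P_1P_2$.
\item[(III)] $a(n)=\mu^2(n)$, with $Nn$ restricted to a subinterval of $[P,2P]$.
\end{enumerate}

For (I) and (III), condition \eqref{adm} follows from \eqref{grh1}, \eqref{grh2} and partial summation. For (II) with $k=1$, the sum is a product of two sums of type (I), less $O(\sqrt P)$ terms with $N\pi_1=N\pi_2$. For (II) with $k$ prime, it consists of at most two sums of type (I), less $O(1)$ terms. In all remaining cases there is at most one term.

We may insert smooth weights in \eqref{adm}. Call $h$ \emph{$B$-flat} if $x^ah^{(a)}(x)\ll B$ on $[P/2,8P]$ for $0\le a\le3$. By Mellin inversion, such an $h$ is given on $[P,4P]$ by $\int\phi(y)x^{iy}dy$ with $\phi(y)\ll B(1+|y|)^{-3}$. Hence, for non-principal $\xi$,
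\begin{equation}\label{admflat}
\sum_na(kn)\,\xi(n)\,h(Nk\,Nn)\ll B\,(P/Nk)^{1/2}(PQ)^\eps .
\end{equation}

\begin{prop}\label{propbias}
To each Hecke character $\xi$ is attached a number $b(\xi)\ll1$, depending only on the underlying primitive character, with the following properties. It vanishes unless the order of $\xi$ is a power of $3$. If $a$ is admissible and $h$ is $B$-flat, then
\[
\sum_na(n)h(Nn)\,g(n)\xi(n)=b(\xi)\sum_n\frac{a(n)h(Nn)|\xi(n)|}{(Nn)^{1/6}}+O\big(BP^{3/4}(PQ)^\eps\big).
\]
\end{prop}

\begin{proof}
Insert \eqref{short}. As $n$ is square-free, $g(n,c)$ vanishes unless $c=c_0k^2$, with $c_0k$ square-free and $k\mid n$. In that case write $n=kn_0$. Then
\[
\ol{g(n,c)}=\ol{g(k,c)}\,(n_0/c)_3,\qquad |g(k,c)|=\sqrt{Nk},
\]
where both sides of the first identity vanish if $(n_0,c)\neq1$.

The pair $(\rho,c)$ therefore contributes
\begin{equation}\label{pair}
\ol{g(k,c)}\,\xi(k)\rho(k)\sum_{n_0}a(kn_0)\,\xi_{\rho,c}(n_0)\,h_{\rho,c}(Nk\,Nn_0),
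\end{equation}
where
\[
\xi_{\rho,c}=\xi\,\rho\,(\cdot/c)_3,\qquad h_{\rho,c}(x)=h(x)\,x^{-1/4}\,V_{\rho,c}(Nc/\sqrt x).
\]

If $\xi_{\rho,c}$ is non-principal, \eqref{vbounds} and \eqref{admflat} bound \eqref{pair} by
\[
BP^{1/4}(PQ\,Nc)^\eps\Big(\frac{Nc}{\sqrt P}\Big)^{-1/6}\Big(1+\frac{Nc}{\sqrt P}\Big)^{-3}.
\]
The sum of these bounds over $\rho$ and $c$ is $\ll BP^{3/4}(PQ)^{2\eps}$.

Now suppose $\xi_{\rho,c}$ is principal. Then every prime factor of $c$ divides the modulus of $\xi$. Thus $\xi(k)=0$ unless $k=1$, so we may take $c$ square-free. By the Chinese Remainder Theorem there is at most one such pair $(\rho,c)$. Its existence forces the order of $\xi$ to be a power of $3$.

For this pair $\xi_{\rho,c}=|\xi|$, and the first part of \eqref{vbounds} gives the stated main term with
\begin{equation}\label{bdef}
b(\xi)=\ol{g(c)}\,v_{\rho,c}\,(Nc)^{-1/6}.
\end{equation}
If there is no such pair, set $b(\xi)=0$.
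\end{proof}

Taking conjugates gives the corresponding estimate for $\ol{g(n)}$. The value of $b(\xi)$ matters only in Section \ref{secperiod}, where we use the following lemma. It is proved in the Appendix.

\begin{lem}\label{lemconst}
Let $r$ be a positive integer, cube-free in $\Z$, and let $\xi_r(n)=\ol{(r/n)_3}$. Then $b(\xi_r)=c_*r^{-1/3}$ if $r$ is square-free in $\Z$, and $b(\xi_r)=0$ otherwise.
\end{lem}

\section{Calculation of the $1$- and $2$-Level Densities}\label{secdens}

\subsection{The Off-Diagonal Sums}

\begin{lem}\label{lemoff}
Let $a$ be of type {\rm(I)} or {\rm(II)}, with $P\le X^{4/3}$. Then
\[
\sum_{t\in\F}w\Big(\frac tX\Big)\sum_n\frac{a(n)\Psi_t(n)}{\sqrt{Nn}}\ll X^{1/2+\eps}P^{3/8}.
\]
\end{lem}

\begin{proof}
Detect square-free $t$ by $\sum_{d^2\mid t}\mu(d)$, and write $t=d^2u$. Put $Y=X^{1/2}P^{-3/8}\ge1$.

\emph{Contributions from $d>Y$.} Each $\Psi_t$ is non-principal, so the sum over $n$ is $O(X^\eps)$ by \eqref{admflat}. There are $O(X/Y)$ pairs $(d,u)$. They contribute $O(X^{1+\eps}/Y)$.

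\emph{Contributions from $d\le Y$.} We have $\Psi_t(n)=\psi_{Ad^{2j}}(n)\chi_n^j(u)$, and $u$ runs over at most $q$ classes modulo $q$. Apply \eqref{poisson} with $U=X/d^2$, followed by Lemma \ref{lemgauss}.

The sign $\mu(n)$ is constant on the support of $a$. The factors $\epsilon_n$ and $e(mu_0(Nn)^{-1}/q)$ depend only on $Nn$ modulo $4q$, and we expand them in Dirichlet characters of $Nn$. For each $m\ne0$ we are left with $O(1)$ sums, with bounded coefficients, of the form
\[
\frac UP\sum_na(n)\,h_m(Nn)\,g(n)^{\pm1}\xi(n),\qquad h_m(x)=\frac Px\,\widehat w\Big(\frac{mU}{qx}\Big).
\]
Here $Q\ll(d|m|)^{O(1)}$. With $M=P/U$, the function $h_m$ is $(1+|m|/M)^{-3}$-flat.

Apply Proposition \ref{propbias}. If $j\ne1$ then $\xi$ has $\ell\ne0$, so there is no main term. If $j=1$, then $\xi^3$ is the quadratic character of $K(\sqrt m)/K$ times a character unramified outside $6Aq$. A main term can then occur only if $m$ is a square times a divisor of $6Aq$.

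Summing over $m$, the contribution of $d$ is
\[
\ll X^\eps\,\frac UP\big(MP^{3/4}+M^{1/2}P^{5/6}\big)=X^\eps\Big(P^{3/4}+\frac{X^{1/2}P^{1/3}}d\Big).
\]

The total is $\ll X^{2\eps}(X/Y+YP^{3/4}+X^{1/2}P^{1/3})$, which proves the lemma.
\end{proof}

\subsection{$1$- and $2$-Level Densities}

\begin{thm}[Mordell Density Theorem]\label{thmdensity}
Assume GRH, and consider the curves \eqref{family} with $t\in\F$. If $\hf$ is supported in $[-\sigma,\sigma]$ with $\sigma<\frac23$, then
\[
D_1(f)=\hf(0)+\tfrac12f(0)+O(\eta_X).
\]
If $\widehat{f_i}$ is supported in $[-\sigma_i,\sigma_i]$ with $\sigma_1+\sigma_2<\frac23$, then
\begin{align*}
D_2(f_1,f_2)={}&\prod_{i=1}^2\Big[\widehat{f_i}(0)+\tfrac12f_i(0)\Big]+2\int|u|\widehat{f_1}(u)\widehat{f_2}(u)\,du\\
&-2\widehat{f_1f_2}(0)+(\nu-1)f_1(0)f_2(0)+O(\eta_X).
\end{align*}
\end{thm}

For $\nu=0,\frac12,1$ these are the densities of $SO(\text{even})$, $O$ and $SO(\text{odd})$ respectively \cite[\S3]{Mi1}.

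\begin{proof}
Split $S_t(f)$ into dyadic ranges, with $P\le X^{2\sigma}$. Lemma \ref{lemoff} gives
\[
\av{S_t(f)}\ll X^{3\sigma/4-1/2+\eps},
\]
which saves a power of $X$. The first formula follows from Lemma \ref{lemexplicit}.

In $\av{S_t(f_1)S_t(f_2)}$, the terms with $N\pi_1\ne N\pi_2$ form $O(\log^2X)$ sums of type (II) with $P\le X^{2(\sigma_1+\sigma_2)}$. These again save a power of $X$. The terms with $\pi_2=\pi_1$ are $O(\eta_X)$ by \eqref{squares}. The terms with $\pi_2=\bar\pi_1$ give, for each $t$,
\[
\frac1{\log^2X}\sideset{}{'}\sum_{\pi\nmid t}\frac{\log^2N\pi}{N\pi}\,\big(\widehat{f_1}\widehat{f_2}\big)\Big(\frac{\log N\pi}{2\log X}\Big)=2\int|u|\widehat{f_1}(u)\widehat{f_2}(u)\,du+O(\eta_X).
\]

To multiply out Lemma \ref{lemexplicit} we also need $\av{|Z_t(f_i)|}\ll1$. Choose an even Schwartz function $\phi\ge0$, with $\phi\ge1$ on $[-1,1]$ and with $\widehat\phi$ supported in $[-\frac12,\frac12]$. Then
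\[
f_i^+(x)=\sum_{m\in\Z}\phi(x-m)\max_{|y-m|\le1}|f_i(y)|
\]
is an even Schwartz majorant of $|f_i|$, and the first formula applies to it.

Substituting in \eqref{d2def}, and using the first formula for $f_1f_2$, completes the proof.
\end{proof}

\begin{cor}\label{corrank}
Under GRH, the analytic ranks $r_t$ satisfy $\limsup_{X\to\infty}\av{r_t}\le2$.
\end{cor}

\begin{proof}
Take $f=|\widehat\phi|^2$, where $\phi$ is even and smooth, is supported in $(-\frac13,\frac13)$, and has integral $1$. Then $r_t\le Z_t(f)$, and $\hf(0)=\|\phi\|_2^2$ can be made arbitrarily close to $\frac32$.
\end{proof}

\section{Calculation of the Secondary Term}\label{secperiod}

In this section $A=1$, $q=1$, $j\in\{1,5\}$, and $t$ runs over all positive integers. Thus $\sum_tw(t/X)=X+O(X^{-10})$. The function $\hf$ is supported in $[-\sigma,\sigma]$ with $\sigma<\frac59$.

The coefficient $\Lambda_t(p^a)$ depends only on the class of $t$ in $\Q_p^\times/\Q_p^{\times6}$. By definition, $D_1^{\rm loc}(f)$ is the mean of \eqref{explicit} with each $\av{\Lambda_t(p^a)}$ replaced by $\int_{\Z_p}\Lambda_t(p^a)\,dt$. The conductor term is left unchanged.

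\subsection{Terms Given by Their Local Means}

Fix $p^a$, and split the sum over $t$ according to $v=v_p(t)$. On each piece, $\Lambda_t(p^a)$ is a function of $t/p^v$ with period $O(p)$ and size $O(\log p)$. So the contributions of this piece to the two means differ by
\[
\ll\min(p/X,\,p^{-v})\log p\le X^{-1/2}p^{(1-v)/2}\log p.
\]
For $p>3$ only multiples $v$ of $6$ occur. Hence the pieces with $p\le3$ or $v>0$ contribute $O(X^{-1/2})$ to $D_1(f)-D_1^{\rm loc}(f)$.

Suppose $p>3$ and $v=0$. If $a\ge2$ then $p\le X^\sigma$, and the difference is negligible by Poisson summation. If $a=1$ then the local mean is zero, and only split primes contribute. Therefore
\begin{equation}\label{reduce}
D_1(f)-D_1^{\rm loc}(f)=-\av{S_t(f)}+O(X^{-1/2}).
\end{equation}

\subsection{Contributions from Large Primes}

Apply \eqref{poisson} with $U=X$, and then Lemma \ref{lemgauss} and Proposition \ref{propbias}, as in the case $d=1$ of Lemma \ref{lemoff}. The error terms from Proposition \ref{propbias} contribute $O(X^{3\sigma/2-1+\eps})$ to $\av{S_t(f)}$. This is $O(X^{-1/6})$ since $\sigma<\frac59$. For $j=5$ there are no main terms, and we are done.

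Let $j=1$. Since $\chi_\pi(4)=(4/\pi)_3$, Lemma \ref{lemgauss} gives
\[
\psi_1(\pi)\frac{\tau(\chi_\pi)}{|\pi|}=-\epsilon_\pi\,g(\pi),\qquad \epsilon_\pi=\frac{1+i}2+\frac{1-i}2\,(-1/\pi)_6.
\]
We absorb $(-1/\pi)_6$ by changing $m$ to $-m$. This yields
\begin{equation}\label{dual}
-\av{S_t(f)}=\frac1{\log X}\sum_{m\ne0}\sideset{}{'}\sum_\pi\frac{\log N\pi}{N\pi}\,g(\pi)\,(m/\pi)_6\,\hf\Big(\frac{\log N\pi}{2\log X}\Big)W\Big(\frac{mX}{N\pi}\Big)+O(X^{-1}),
\end{equation}
where $W$ is the Schwartz function
\[
W(y)=\int w(x)\big(\cos2\pi xy+\sin2\pi xy\big)\,dx.
\]

Write $b\big((m/\cdot)_6\big)=c_*\beta(m)$. This vanishes unless $m$ is a square in $K$, that is, unless $m$ or $-3m$ is a square in $\Z$. In that case $(m/\cdot)_6$ has order dividing $3$, so it agrees with its inverse square $\ol{(|m|/\cdot)_3}$. Let $r$ be the cube-free part of $|m|$. By Lemma \ref{lemconst}, $\beta(m)=r^{-1/3}$ if $r$ is square-free, and $\beta(m)=0$ otherwise.

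In the main terms we replace the sums over primes by integrals, using \eqref{grh1}. The resulting errors are smaller than those already present. Writing $Xy$ for the variable of integration, we obtain
\begin{equation}\label{mainint}
-\av{S_t(f)}=\frac{c_*X^{-1/6}}{\log X}\int_0^\infty\hf\Big(\frac12+\frac{\log y}{2\log X}\Big)\,\mathcal M(y)\,y^{-1/6}\,\frac{dy}y+O(X^{-1/6}),
\end{equation}
where
\[
\mathcal M(y)=\sum_{m\ne0}\beta(m)\,W(m/y).
\]
We could extend the integral down to $0$ because $\mathcal M(y)\ll y^{2}$ for $y\le1$.

\begin{lem}\label{lemM}
Let $I_w=\int w(x)x^{-1/6}dx$. For $y\ge1$,
\[
\mathcal M(y)=\kappa_w\,y^{1/6}\log y+O(y^{1/6}),\qquad \kappa_w=\frac1{24\zeta(2)}\cdot\frac{\Gamma(1/6)}{(2\pi)^{1/6}}\cdot\frac{3\sqrt3}{2\sqrt2}\,I_w.
\]
\end{lem}

\begin{proof}
For $m>0$, we have $\beta(m)\ne0$ exactly when every $v_p(m)$ is $0$ or $4$ modulo $6$. For $m<0$ the condition is the same at $p\neq3$, while $v_3(m)$ must be $1$ or $3$ modulo $6$. So the series $B_\pm(s)=\sum_{m\ge1}\beta(\pm m)m^{-s}$ are
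\[
B_+(s)=\frac{\zeta(6s)\,\zeta(4s+\frac13)}{\zeta(8s+\frac23)},\qquad B_-(s)=B_+(s)\,\frac{3^{-3s}+3^{-1/3-s}}{1+3^{-1/3-4s}}.
\]
In $\re s\ge\frac1{12}$ they have polynomial growth. Their only singularity there is a double pole at $s=\frac16$, with leading coefficients $\frac1{24\zeta(2)}$ and $\frac{\sqrt3}2\cdot\frac1{24\zeta(2)}$ respectively.

The Mellin transforms $\widetilde W_\pm(s)=\int_0^\infty W(\pm y)y^{s-1}dy$ are holomorphic for $\re s>0$ and decay rapidly on vertical lines. For $0<\re s<1$,
\[
\widetilde W_\pm(s)=\frac{\Gamma(s)}{(2\pi)^s}\Big(\cos\frac{\pi s}2\pm\sin\frac{\pi s}2\Big)\int w(x)x^{-s}\,dx.
\]
At $s=\frac16$ the trigonometric factors are $\sqrt{3/2}$ and $1/\sqrt2$.

Now move the contour in
\[
\mathcal M(y)=\sum_\pm\frac1{2\pi i}\int_{(1/2)}B_\pm(s)\,\widetilde W_\pm(s)\,y^s\,ds
\]
to $\re s=\frac1{12}$, and note that $\sqrt{3/2}+\frac{\sqrt3}2\cdot\frac1{\sqrt2}=\frac{3\sqrt3}{2\sqrt2}$.
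\end{proof}

\subsection{The Real Period}

\begin{thm}[Real Period Theorem]\label{thmperiod}
Assume GRH, and let $\hf$ be supported in $(-\frac59,\frac59)$. For $E_t:y^2=x^3+t^j$, with $j\in\{1,5\}$ and $t$ running over all positive integers,
\[
D_1(f)=D_1^{\rm loc}(f)+\mathbf 1_{j=1}\cdot\frac{\av{\Omega_t}\log X}{8\zeta(2)}\int_{1/2}^\infty(2u-1)\hf(u)\,du+O(X^{-1/6}).
\]
\end{thm}

\begin{proof}
Only $j=1$ remains. Insert Lemma \ref{lemM} in \eqref{mainint}, and substitute $y=X^{2u-1}$. With \eqref{reduce} this gives
\[
D_1(f)-D_1^{\rm loc}(f)=2c_*\kappa_w\,X^{-1/6}\log X\int_{1/2}^\infty(2u-1)\hf(u)\,du+O(X^{-1/6}).
\]
For $t>0$,
\[
\Omega_t=\int_{-t^{1/3}}^\infty\frac{dx}{\sqrt{x^3+t}}=\Omega_1t^{-1/6},\qquad \Omega_1=\frac{\sqrt\pi\,\Gamma(1/6)}{\sqrt3\,\Gamma(2/3)}.
\]
Thus $\av{\Omega_t}=\Omega_1I_wX^{-1/6}+O(X^{-1})$. Finally,
\[
2c_*\kappa_w=\frac{I_w}{24\zeta(2)}\cdot\frac{\sqrt{3\pi}\,\Gamma(1/6)}{\Gamma(2/3)}=\frac{\Omega_1I_w}{8\zeta(2)}.\qedhere
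\]
\end{proof}

\section{Examples}

\subsection{Constant Sign Families}

The curve $y^2=x^3-432t^2$ is a model of $x^3+y^3=t$. For square-free $t\equiv1\pmod9$ every sign is even. This is the first example in \cite[\S6]{Mi1}. There the $1$- and $2$-level densities are obtained for $\sigma<\frac13$ and $\sigma_1+\sigma_2<\frac16$. Theorem \ref{thmdensity} gives the $SO(\text{even})$ densities with $\frac23$ in place of both bounds.

For square-free $t\equiv4\pmod9$, the Birch--Stephens formula quoted in \cite[\S6]{Mi1} shows that every sign is odd, and we obtain $SO(\text{odd})$. By Corollary \ref{corrank}, at least half of these curves have analytic rank $1$. For algebraic ranks of cubic twists, descent gives unconditional results; see Koymans and Smith \cite{KoS}.

\subsection{Two Families with the Same Local Statistics}

Consider $y^2=x^3+t$ and $y^2=x^3+t^5$, and let $p>3$. Both curves have good reduction exactly when $6\mid v_p(t)$. Moreover $t\mapsto t^5$ permutes $\Z_p^\times/\Z_p^{\times6}$. Hence the two families have the same distribution of Euler factors and conductor exponents at $p$. In particular, all the complete sums $\sum_{t\bmod p}a_t(p)^r$ agree. Theorem \ref{thmperiod} shows that their zeros nevertheless depart differently from the local predictions.

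The following interpretation is heuristic and is not used in any proof. A family of rank $r$ over $\Q(t)$ has the extra term $2r\int_0^\infty\hf(u)\,du$ in its density. Our secondary term is what one gets if, at primes $p=X^{2u}>X$, the rank $r$ is replaced by
\[
\frac{\av{\Omega_t}}{16\zeta(2)}\log\frac pX.
\]
The family $y^2=x^3+t$ has rank $0$ over $\Q(t)$. But it has of order $X\av{\Omega_t}$ small integral points on its fibers with $t\asymp X$, since we may choose $x$ and $y$ and solve for $t$. No such construction is available for $y^2=x^3+t^5$. The sign and size of the new term suggest that the zeros detect these sporadic points, in the spirit of the Birch and Swinnerton-Dyer conjecture.

\section{Summary and Future Work}

Under GRH, we have computed the $1$- and $2$-level densities of the cubic and sextic twist families with primes up to the $\frac43$ power of the size of the family. The main terms are orthogonal throughout this range. For $y^2=x^3+t$, the local description of the lower order terms fails as soon as the primes exceed the size of the family, and the discrepancy is measured by the real period.

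The limit $\frac23$ comes from estimating the $\sqrt P$ characters in \eqref{short} one at a time. Square-root cancellation among them would give support $1$. Going past $1$ would also require cancellation in the dual variable $m$.

Two other problems remain. One is to extend Theorem \ref{thmperiod} past $\frac59$. The other is to find its analogue for a family with non-constant $j$-invariant. There Poisson summation produces Kloosterman and Birch sums in place of Gauss sums, and we know no substitute for \eqref{short}.

\appendix

\section{The Bias Constant}

We prove Lemma \ref{lemconst}. Rather than compute the polynomials $R_{\theta,n}$, we determine $v_{\rho,c}$ by comparing Proposition \ref{propbias} with the residues \eqref{res2}.

Write $r=3^ir'$, with $0\le i\le2$ and $3\nmid r'$. Let $r^*=\pm r'$ be primary, and put $\rho_i(n)=(3^i/n)_3$. Cubic reciprocity gives
\[
\xi_r(n)=\ol{\rho_i(n)}\;\ol{(n/r^*)_3}.
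\]
So a pair $(\rho,c)$ as in \eqref{bdef} exists exactly when $r'$ is square-free, and it is then $(\rho_i,r^*)$. If $r'$ is not square-free, we conclude that $b(\xi_r)=0$.

Suppose $r'$ is square-free. Then $g(r^*)$ is real, and its cube is $\mu(r^*)r^*/|r^*|$. This equals $1$, because the M\"obius function of $\Z[\omega]$ and the sign of $r^*$ both record the parity of the number of inert prime factors. Hence $g(r^*)=1$, and
\[
b(\xi_r)=v\,(r')^{-1/3},\qquad v=v_{\rho_i,r^*}.
\]
The number $v$ depends only on $i$ and on $r^*$ modulo $9$. We must show that $v=c_*3^{-i/3}\mathbf 1_{i\le1}$.

Let $p$ be a large prime with $-p\equiv r^*\pmod9$. It is inert, and $b(\xi_{3^ip})=vp^{-1/3}$. For $s\in\{3^i,3^ip\}$ put
\[
G^{(p)}(s,z)=\sum_{p\nmid n}\frac{g(s,n)}{(Nn)^z}=\sum_{p\nmid n}\frac{g(n)\xi_s(n)}{(Nn)^z}.
\]
Proposition \ref{propbias}, for sequences of type (III), gives
\[
\sum_{\substack{Nn\le x\\ p\nmid n}}\mu^2(n)\Big(g(n)\xi_s(n)-b(\xi_s)(Nn)^{-1/6}\Big)\ll_p x^{3/4+\eps}.
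\]
Therefore $G^{(p)}(s,z)$ continues meromorphically to $\re z>\frac34$. Its residue at $\frac56$ is $b(\xi_s)\,\delta\,(1+p^{-2})^{-1}$.

By \eqref{gaussmult} and the values of the Gauss sums at prime powers,
\[
G(3^ip,z)=G^{(p)}(3^ip,z)+g(3^ip,p^2)\,p^{-4z}\,G^{(p)}(3^i,z),\qquad |g(3^ip,p^2)|=p.
\]
Take residues at $z=\frac56$, using \eqref{res2} on the left. We find
\[
c_*\delta\,(3^ip)^{-1/3}\,\mathbf 1_{i\le1}=\delta\,(1+p^{-2})^{-1}\big(vp^{-1/3}+O(p^{-7/3})\big).
\]
Multiply by $p^{1/3}$ and let $p\to\infty$ in its residue class. This gives the required value of $v$. \qed

\end{document}
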